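\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,hyperref}
\allowdisplaybreaks[4]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathscr K}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the asymptotic behavior of exterior solutions of Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that every admissible classical solution of a Hessian quotient equation $\sigma_k/\sigma_l=1$ in an exterior domain of $\R^n$, $n\geq3$, is asymptotic to a unique entire solution, at a polynomial rate. No convexity and no growth condition is assumed, and all $0\leq l<k\leq n$ are allowed. For viscosity solutions the difference is always bounded, and it decays if $2k\leq n$. This extends the theorem of Caffarelli and Li on the Monge-Amp\`ere equation to equations whose entire solutions need not be quadratic. For $2k\leq n$ we also solve the exterior Dirichlet problem with an arbitrary entire solution prescribed at infinity. The main ingredient is a lower bound for the capacity associated with the linearized operator, which requires no information on the solution at infinity.
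\end{abstract}

\section{Introduction}

Let $n\geq3$ and $0\leq l<k\leq n$, and let $D\subset\R^n$ be a bounded domain. This paper is concerned with the solutions in $\R^n\setminus\ol D$ of the Hessian quotient equation
\begin{equation}\label{eq}
\frac{\sigma_k(\lambda(D^2u))}{\sigma_l(\lambda(D^2u))}=1.
\end{equation}
Here $\sigma_j$ is the $j$-th elementary symmetric function, $\sigma_0\equiv1$, and $\lambda(D^2u)$ is the vector of eigenvalues of $D^2u$. The family \eqref{eq} contains the Hessian equations ($l=0$), the Monge-Amp\`ere equation ($l=0$, $k=n$) and the special Lagrangian equation $\det D^2u=\Delta u$ in $\R^3$.

By the J\"orgens-Calabi-Pogorelov theorem, the entire convex solutions of $\det D^2u=1$ are quadratic. Caffarelli and Li \cite{CL03} showed that for each convex exterior solution there is a quadratic polynomial $Q$ with
\begin{equation}\label{quad}
\limsup_{|x|\to\infty}|x|^{n-2}|u(x)-Q(x)|<\infty,
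\end{equation}
and they solved the exterior Dirichlet problem under the condition \eqref{quad}. Jin, Tu and Xiong \cite{JTX26} have recently obtained sharp global Alexandrov estimates for this equation. The existence theorem of \cite{CL03} was carried over to Hessian equations by Bao, Li and Li \cite{BLL14}, and to \eqref{eq} by D.~Li and Z.~Li \cite{LL18}, whose paper is our starting point. Liao and Bao \cite{LB26} found classical solutions for every admissible asymptotic Hessian. In these existence theorems the model at infinity is a quadratic polynomial. Li, Li and Yuan \cite{LLY20} proved that \eqref{quad} is in fact forced when $D^2u$ is bounded.

For $k<n$, however, quadratic polynomials do not account for all solutions. Entire solutions are known to be quadratic under extra hypotheses, such as convexity \cite{ZZ26} or a positive quadratic lower bound \cite{HJ26} for $l=0$, and semiconvexity for $k-l\leq2$ \cite{QYZZ26}. But Warren \cite{War16} constructed non-polynomial entire solutions of $\sigma_k=1$ for $n\geq2k-1$. It is therefore natural to ask what an \emph{arbitrary} exterior solution looks like at infinity. We show that it looks like an entire solution.

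\medskip

We first fix the notion of solution. Let $\Gamma_k:=\{\lambda\mid\sigma_j(\lambda)>0,\ 1\leq j\leq k\}$. We apply $\sigma_j$ and $\Gamma_k$ to symmetric matrices through their eigenvalues, and set
\[\K:=\{H\in\Gamma_k\mid\sigma_k(H)\geq\sigma_l(H)\}.\]
This set is closed and convex, and $\K+\ol{\Gamma_k}\subset\K$ (see \cite{CNS85,Tru95}). A continuous function $u$ is a (viscosity) \emph{subsolution} of \eqref{eq} if $D^2\phi(x)\in\K$ whenever $\phi\in C^2$ touches $u$ from above at $x$. It is a \emph{supersolution} if $D^2\phi(x)\notin\operatorname{int}\K$ whenever $\phi$ touches $u$ from below at $x$, and a \emph{solution} if it is both. The $C^2$ solutions are exactly the classical solutions with $D^2u\in\Gamma_k$, and they are smooth.

Our main result is the following.

\begin{theorem}\label{thm.main}
Let $n\geq3$ and $0\leq l<k\leq n$, and let $u$ be a solution of \eqref{eq} in $\R^n\setminus\ol D$.
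\begin{enumerate}[\quad(1)]
\item There is a solution $U$ of \eqref{eq} in $\R^n$ such that
\[\limsup_{|x|\to\infty}|u(x)-U(x)|<\infty.\]
\item If $u\in C^2$, or if $2k\leq n$, then there is exactly one solution $U$ in $\R^n$ with $u-U\to0$ at infinity, and
\[\limsup_{|x|\to\infty}|x|^{\delta}|u(x)-U(x)|<\infty,\]
where $\delta>0$ depends only on $n,k,l$.
\end{enumerate}
\end{theorem}

In the opposite direction, when $2k\leq n$ every entire solution can take the place of the quadratic polynomial in the exterior Dirichlet problem.

\begin{theorem}\label{thm.dir}
Let $n\geq3$ and $0\leq l<k\leq n/2$. Let $D$ be bounded and uniformly convex, $\p D\in C^2$ and $\varphi\in C^2(\p D)$. For every solution $U$ of \eqref{eq} in $\R^n$ there is a constant $\tilde c$ with the following property. For each $c\geq\tilde c$, equation \eqref{eq} has a unique solution $u\in C^0(\R^n\setminus D)$ satisfying
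\[u=\varphi\ \text{ on }\p D,\qquad\limsup_{|x|\to\infty}|x|^\delta|u(x)-U(x)-c|<\infty.\]
\end{theorem}

Theorem \ref{thm.main} also reduces exterior Bernstein problems to entire ones.

\begin{corollary}\label{cor}
Consider any condition on a function near infinity which is preserved under adding a bounded function. If all entire solutions of \eqref{eq} satisfying it are quadratic, then all exterior solutions satisfying it have the asymptotic behavior \eqref{quad}.
\end{corollary}

\begin{remark}
\begin{enumerate}[(1)]
\item For $l=0$, $k=n$ and the empty condition, Corollary \ref{cor} is the asymptotic theorem of \cite{CL03} for $n\geq3$. For $l=0$ and the condition $\liminf u/|x|^2>0$, it carries the Liouville theorem of \cite{HJ26} over to exterior domains.
\item Theorem \ref{thm.main} fails for $n=2$, as the solution $|x|^2/4+\log|x|$ of $\Delta u=1$ shows.
\item For $k-l\leq2$ all solutions are smooth by the interior estimates of \cite{QY26}, so Theorem \ref{thm.main}-(2) applies to all of them.
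\item For $2k>n$ we prove neither Theorem \ref{thm.dir} nor the decay of $u-U$ for singular $u$. We do not claim that our $\delta$ is optimal.
\end{enumerate}
\end{remark}

The idea of the proof is as follows. Let $U_R$ solve \eqref{eq} in the ball $B_R$ with $U_R=u$ on $\p B_R$. Since $\sigma_k-\sigma_l$ is a divergence, $u-U_R$ solves a linear equation in divergence form, and its flux does not depend on $R$. So $u-U_R$ can be large only if a fixed ball has small capacity. The difficulty is that the ellipticity is not controlled at infinity. For $2k\leq n$ we overcome it by a barrier which works on every set of small density. For $2k>n$ the barrier is a negative power of the largest eigenvalue of the Hessian.

Section \ref{sec.pre} contains the algebraic tools and the known results that we use. In Section \ref{sec.proof} we construct the two barriers, derive capacity and decay estimates from them, and prove the theorems.

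\section{Preliminary}\label{sec.pre}

\subsection{Notation}

We write $B_r$ for the ball of radius $r$ about the origin, $A:H:=\tr(AH)$ and $|\xi|_A^2:=\xi^TA\xi$. Eigenvalues are ordered by $\lambda_1\geq\dots\geq\lambda_n$. The vector $(\lambda|i)$ is $\lambda$ with its $i$-th entry removed, and $\sigma_{j;i}(\lambda):=\sigma_j(\lambda|i)$. We set $\sigma_j:=0$ if $j<0$ or if $j$ exceeds the number of variables, and $\Gamma_0$ is the whole space. The letters $c,C$ in estimates denote positive constants which may change from line to line.

The function $q_j:=\sigma_j/\sigma_{j-1}$ is concave and nondecreasing in each variable on $\Gamma_{j-1}$ (see \cite{HS99}). If $\lambda\in\Gamma_j$, then $(\lambda|i)\in\Gamma_{j-1}$ and
\begin{equation}\label{newton}
\sigma_j(\lambda)=\sigma_{j-1;i}(\lambda)\big(\lambda_i+q_j(\lambda|i)\big),\qquad q_{j+1}(\lambda)\leq\frac{j}{j+1}q_j(\lambda),
\end{equation}
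the latter by Newton's inequality.

\subsection{Definitions and properties of $P$, $A$ and $E$}

Define
\[P(H):=\sigma_k(H)-\sigma_l(H),\qquad A(H):=\Big(\frac{\p P}{\p H_{ij}}(H)\Big).\]
For smooth functions we write $P[v]:=P(D^2v)$, $A[v]:=A(D^2v)$ and
\[A[v_0,v_1]:=\int_0^1A[(1-t)v_0+tv_1]\,dt.\]
Newton tensors of Hessians are divergence free. Hence so are $A[v]$ and $A[v_0,v_1]$, and for all smooth $v_0,v_1$
\begin{equation}\label{div}
\dv\big(A[v_0,v_1]D(v_1-v_0)\big)=P[v_1]-P[v_0].
\end{equation}
The linearized operator is $L_vz:=A[v]:D^2z=\dv(A[v]Dz)$. Since $\K$ is convex,
\begin{equation}\label{support}
A(H_0):(H-H_0)\geq0,\quad\forall H_0\in\p\K,\ \forall H\in\K.
\end{equation}

\begin{lemma}\label{lem.A}
There is $c=c(n)>0$ such that every $H\in\K$ satisfies
\begin{equation}\label{ell}
A(H)\geq\frac{c}{\tr H}I,\qquad c\leq\tr A(H)\leq n\sigma_{k-1}(H),
\end{equation}
and $A(H):N\geq0$ for all $N\in\ol{\Gamma_k}$. At points where $D^2v_0,D^2v_1\in\K$, we have
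\begin{equation}\label{mixed}
A[v_0,v_1]\geq cA[v_i],\quad i=0,1.
\end{equation}
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Let $k\geq2$, so that $|H|\leq\tr H$. Fix $i$ and put $p_j:=q_j(\lambda|i)$. The corresponding eigenvalue of $A(H)$ is $A_i=\sigma_{k-1;i}-\sigma_{l-1;i}$, and $0<\lambda_i+p_k\leq\lambda_i+p_1=\tr H$. If $l=0$, then $A_i=\sigma_k/(\lambda_i+p_k)\geq1/\tr H$. If $l\geq1$, then \eqref{newton} gives
\[A_i\geq\frac{\sigma_l}{\lambda_i+p_k}-\frac{\sigma_l}{\lambda_i+p_l}=\sigma_{l-1;i}\frac{p_l-p_k}{\lambda_i+p_k}\geq\frac{\sigma_{l;i}}{(l+1)\tr H}.\]
In particular $A_i>0$, that is, $p_l\cdots p_{k-1}>1$. So $p_l>1$ and $\sigma_{l;i}=p_1\cdots p_l>1$. This proves the first inequality.

By the Newton-Maclaurin inequalities and $\sigma_l\leq\sigma_k$,
\[\tr A=(n-k+1)\sigma_{k-1}-(n-l+1)\sigma_{l-1}\geq(1-l/k)(n-k+1)\sigma_{k-1}.\]
Here $\sigma_{k-1}\geq1$, because $q_1\geq\dots\geq q_k>0$ and $q_{l+1}\cdots q_k\geq1$. Next,
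\[A=\sigma_l\,D\log(\sigma_k/\sigma_l)+(\sigma_k-\sigma_l)\,D\log\sigma_k,\]
and both logarithms are nondecreasing in the directions of $\ol{\Gamma_k}$. Finally, $t\mapsto|\xi|^2_{A[(1-t)v_0+tv_1]}$ is a polynomial of degree less than $k$ which is nonnegative on $[0,1]$. Its values at $0$ and $1$ are thus at most $C(k)$ times its integral, which is \eqref{mixed}.
\end{proof}

The rest of this subsection is needed only for $2k>n$. Its goal is Lemma \ref{lem.conc}, a concavity inequality of the kind conjectured by Ren and Wang. It was proved by Yan \cite{Yan26} for $l=0$, $k<n$, and by Wu \cite{Wu26} for $k-l\leq2$, $k<n$. We need all pairs $(k,l)$, and give a proof based on the following lemma.

\begin{lemma}\label{lem.q}
Let $1\leq j\leq N$, $\lambda\in\Gamma_{j-1}\subset\R^N$, and $a_i>\lambda_i$ for all $i$. Then for all $\xi\in\R^N$, with derivatives taken at $\lambda$,
\[(Dq_j\cdot\xi)^2\leq\big(q_j(a)-q_j(\lambda)\big)\Big(-\frac12D^2q_j(\xi,\xi)+\sum_i\frac{\p_iq_j\,\xi_i^2}{a_i-\lambda_i}\Big).\]
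\end{lemma}

\begin{proof}
For a function $q$ put $\dot q:=Dq\cdot\xi$ and
\[M[q]:=\begin{pmatrix}q(a)-q(\lambda)&\dot q\\ \dot q&-\frac12D^2q(\xi,\xi)+\sum_i\p_iq\,\xi_i^2/(a_i-\lambda_i)\end{pmatrix}.\]
We show that $M[q_j]\geq0$. The map $M$ is linear, and it is nonnegative on each coordinate function. So $M[q_1]\geq0$.

Let $h=st/(s+t)$, where $s,t$ are functions with $s+t>0$ at $\lambda$ and at $a$. Let $(\alpha,\beta)$ and $(\alpha',\beta')$ be the values of $(t,s)/(s+t)$ at $\lambda$ and at $a$. Evaluating $s+t$ at $\lambda$, a direct computation gives
\[M[h]=\begin{pmatrix}\alpha'&0\\0&\alpha\end{pmatrix}M[s]\begin{pmatrix}\alpha'&0\\0&\alpha\end{pmatrix}+\begin{pmatrix}\beta'&0\\0&\beta\end{pmatrix}M[t]\begin{pmatrix}\beta'&0\\0&\beta\end{pmatrix}+\frac{zz^T}{s+t},\]
where $z=\big((s+t)(\alpha-\alpha'),\ \alpha\dot s-\beta\dot t\,\big)^T$. Thus $M[s],M[t]\geq0$ implies $M[h]\geq0$. The lemma follows by induction from the recursion (cf.\ \cite{HS99})
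\[(j+1)q_{j+1}(\lambda)=\sum_i\frac{\lambda_i\,q_j(\lambda|i)}{\lambda_i+q_j(\lambda|i)},\quad\lambda\in\Gamma_j,\]
whose denominators are positive by \eqref{newton}.
\end{proof}

Let $f:=\log(\sigma_k/\sigma_l)$. Given $\lambda\in\Gamma_k$ with $\lambda_1>\lambda_2$ and $\xi\in\R^n$, define
\[E[g]:=-D^2g(\xi,\xi)+2\sum_{i>1}\frac{\p_ig\,\xi_i^2}{\lambda_1-\lambda_i}.\]
Note that $E[g]\geq0$ if $g$ is concave and nondecreasing. Also, since $(\lambda_1,\dots,\lambda_1,\lambda_n)\in\Gamma_k$ for every $\lambda\in\Gamma_k$,
\begin{equation}\label{gap}
\lambda_1-\lambda_n\leq\frac nk\lambda_1.
\end{equation}

\begin{lemma}\label{lem.conc}
Let $2k>n$. There are $\gamma\in(0,2k/n-1]$ and $\Lambda_0>0$, depending only on $n,k,l$, such that
\[E[f]\geq(1+\gamma)\,\p_1f\,\xi_1^2/\lambda_1\]
whenever $\lambda\in\Gamma_k$, $f(\lambda)=0$, $\lambda_1>\max\{\lambda_2,\Lambda_0\}$ and $Df\cdot\xi=0$.
\end{lemma}

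\begin{proof}
We may assume $\xi_1=1$, and we rescale so that $\lambda_1=1$. Since $q_k^{k-l}\leq\sigma_k/\sigma_l$, the number $\kappa:=q_k(\lambda)$ is then at most $1/\Lambda_0$. Dots will denote derivatives at $t=0$ along the curve
\[\lambda_1(t)=1+t,\qquad\lambda_i(t)=\lambda_i+t\xi_i-\frac{t^2\xi_i^2}{1-\lambda_i}\quad(i>1),\]
so that $E[g]=-\ddot g$. Put $p_j:=q_j(\lambda|1)$ and $p:=p_{k-1}>0$. By \eqref{newton},
\begin{equation}\label{kappa}
\kappa=p\,\frac{\lambda_1+p_k}{\lambda_1+p}<p.
\end{equation}
Write $f=\log q_k+g$ with $g:=\log(\sigma_{k-1}/\sigma_l)$, and let $s:=\dot\kappa/\kappa=-\dot g$. Put $\tau:=p/(1+p)$ and $\beta:=p_l/(1+p_l)$, with $\beta:=1$ if $l=0$. Then $\omega:=\p_1f=\omega_1+\omega_2$, where
\[\omega_1:=\p_1\log q_k=\frac1{1+p_k}-\frac1{1+p},\qquad\omega_2:=\p_1g=\beta-\tau\in[0,1].\]

\emph{Step 1.}\quad Let $\mu:=(\lambda_2,\dots,\lambda_n,-\kappa)$. For $1\leq j<k$ we have $\sigma_j(\mu)=\sigma_{j-1;1}(\lambda)(p_j-\kappa)>0$, so $\mu\in\Gamma_{k-1}$. The identity $\sigma_k(\lambda)-\kappa\sigma_{k-1}(\lambda)=0$ says that $q_k(\mu)=-\lambda_1$. Differentiating it, we find that $\p_nq_k(\mu)=1/(\kappa\omega_1)$, that $Dq_k(\mu)\cdot\dot\mu=-1$, and that
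\[-D^2q_k(\mu)(\dot\mu,\dot\mu)+2\sum_{i<n}\frac{\p_iq_k(\mu)\dot\mu_i^2}{1-\mu_i}=\frac{-\ddot\kappa}{\kappa\omega_1}.\]
Since $1+q_k(1,\dots,1,0)=n/k<2$, we can fix $a=(1,\dots,1,a_n)$ with $a_n>0$ and $\gamma_1:=2/(1+q_k(a))>1$. Lemma \ref{lem.q} at $\mu$ gives $-\ddot\kappa\geq\gamma_1\kappa\omega_1-2\dot\kappa^2/a_n$. For $\Lambda_0$ large this yields
\begin{equation}\label{step1}
E[\log q_k]=-\ddot\kappa/\kappa+s^2\geq\gamma_1\omega_1+s^2/2.
\end{equation}
As $E[g]\geq0$ and $\omega_2\leq1$, the lemma follows if $l=k-1$, or if $\omega_1$ exceeds a large constant $C(n,k)$. So we assume from now on that $l\leq k-2$, $\omega_1\leq C$ and $E[f]\leq2\omega$.

\medskip
\emph{Step 2.}\quad We claim that
\begin{equation}\label{pdot}
p\leq C\kappa,\qquad p+|p_k|\leq C\omega,\qquad|\dot p|\leq C\sqrt p\,\omega.
\end{equation}
The bound on $\omega_1$ gives $1+p_k\geq c$, so the first inequality follows from \eqref{kappa}. In particular we may assume $p\leq1$. Then $\omega_1\geq(p-p_k)/4$, and the second inequality follows from \eqref{newton}. For $i>1$, \eqref{kappa} shows that $0\leq\p_ip_k\leq2\p_if$. Moreover
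\[\sum_{i>1}\p_ip_k=(n-k)-(n-k+1)\frac{p_k}p\leq\frac{C\omega}p.\]
By Cauchy's inequality, \eqref{gap} and the concavity of $f$, we get $\dot p_k^2\leq C\omega E[f]/p\leq C\omega^2/p$. Also $s^2\leq4\omega$ by \eqref{step1}. Inserting these bounds and $p\leq C\omega$ into the logarithmic derivative of \eqref{kappa},
\[s=\omega_1+\frac{\dot p_k}{1+p_k}+\frac{\dot p}{p(1+p)},\]
we obtain the third inequality.

\medskip
\emph{Step 3.}\quad By \eqref{newton},
\[g=g_0+\sum_{j=l}^{k-2}\log r_j,\qquad g_0:=\log\Big(1+\frac p{\lambda_1}\Big),\]
where $r_j:=p_j$ for $j>l$, and $r_l:=\lambda_1p_l/(\lambda_1+p_l)$, to be read as $\lambda_1$ if $l=0$. Put $x:=\dot g_0=(\dot p-p)/(1+p)$ and $y_j:=\dot r_j/r_j$. Since $\ddot p_j\leq0$, we compute
\[E[g_0]\geq2x+x^2,\quad E[\log r_j]\geq y_j^2,\quad E[\log r_l]\geq y_l^2+\frac{2\beta}{1-\beta}(1-y_l)^2.\]
For $l=0$ the last term is to be omitted, and $y_l=1$. From $s+x+\sum y_j=0$ and Cauchy's inequality,
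\[\frac{s^2}2+x^2+\sum_{j>l}y_j^2\geq\frac{y_l^2}{k+1}.\]
Let $\gamma_2:=1+1/(k+1)$ and $\nu:=2/\gamma_2-1\in(0,1)$. Adding up and minimizing over $y_l$, we get in all cases
\[E[g]+\frac{s^2}2\geq2x+\frac{2\beta}{1+\nu\beta}\geq\frac{2\omega_2-2\nu\beta\tau}{1+\nu\beta}-2|\dot p|\geq\gamma_2\omega_2-C\sqrt p\,\omega,\]
where we used \eqref{pdot} and $\beta=\omega_2+\tau\leq C\omega$. Together with \eqref{step1}, this gives $E[f]\geq(\min\{\gamma_1,\gamma_2\}-C\Lambda_0^{-1/2})\omega$, and the lemma follows.
\end{proof}

\subsection{Some preliminary lemmas}

We shall use the following known facts.

\begin{lemma}\label{lem.known}
Let $\Omega\subset\R^n$ be bounded and open.
\begin{enumerate}[\quad(1)]
\item \emph{(\cite{CIL92,HL09})} If a subsolution lies below a supersolution on $\p\Omega$, both being continuous on $\ol\Omega$, then it does so in $\Omega$. Locally uniform limits of solutions are solutions. If $\p\Omega\in C^2$, then for each subsolution in $C^0(\ol\Omega)$ there is a solution in $C^0(\ol\Omega)$ with the same boundary values (by Perron's method, with the harmonic extension as supersolution).
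\item \emph{(\cite{CNS85,Tru95,Guan23})} Let $\p\Omega$ and $\ul v\in C^\infty(\ol\Omega)$ be smooth. If $\Omega$ is a ball, or if $\ul v$ is a subsolution, then there is a solution in $C^\infty(\ol\Omega)$ equal to $\ul v$ on $\p\Omega$.
\item \emph{(\cite{Tru97,Chen15})} A smooth solution $v$ in $B_r(x)$ satisfies $|Dv(x)|\leq C(n)\big(r+r^{-1}\operatorname{osc}_{B_r(x)}v\big)$.
\item \emph{(\cite{TW97})} If $v$ is smooth, $D^2v\in\Gamma_k$ in $\Omega$ and $\Omega'\subset\subset\Omega$, then $\int_{\Omega'}\sigma_j(D^2v)\leq C(\Omega',\Omega)\sup_\Omega|v|^j$ for $j\leq k$.
\end{enumerate}
\end{lemma}

By (1) and (2), the Dirichlet problem in a ball is solvable for continuous data, and its solution is a uniform limit of smooth solutions. In particular, (3) gives a local Lipschitz bound for all solutions. We write $u^\ve$ for the standard mollification of $u$.

\begin{lemma}\label{lem.moll}
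If $u$ is a solution in $\Omega$, then $D^2u^\ve\in\K$, and $P[u^\ve]\to0$ in $L^1_{loc}(\Omega)$ as $\ve\to0$.
\end{lemma}

\begin{proof}
In a ball $B\subset\subset\Omega$, approximate $u$ uniformly by smooth solutions. The first claim follows because $\K$ is closed and convex. Now take a smooth solution $v$ with $|v-u|\leq\ve$ in $B$, and let $0\leq\eta\in C_0^\infty(B)$. By \eqref{div}, \eqref{ell} and Lemma \ref{lem.known}-(4),
\[0\leq\int\eta P[u^\ve]=\int(u^\ve-v)\,A[v,u^\ve]:D^2\eta\to0.\qedhere\]
\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

\subsection{Construction of the barriers}

If $2k\leq n$, the matrix $J:=I-2e\otimes e$, $|e|=1$, lies in $\ol{\Gamma_k}$. Equivalently, $D^2\log|x|\in\ol{\Gamma_k}$. The next lemma replaces the logarithm by a decaying function, at the price of working only on a set of small density. Put $\rho:=\sqrt{1+|x|^2}$.

\begin{lemma}\label{lem.sparse}
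Let $2k\leq n$. There are $\delta\in(0,1/2]$ and $\ve_0\in(0,|B_1|)$, depending only on $n$ and $k$, with the following property. If $G$ is compact and $|G\cap B_r|\leq\ve_0r^n$ for all $r\geq1$, then some $\phi\in C^\infty(\R^n)$ satisfies
\[\tfrac12\rho^{-\delta}\leq\phi\leq2\rho^{-\delta}\ \text{ in }\R^n,\qquad-D^2\phi-\delta^2\rho^{-2-\delta}I\in\Gamma_k\ \text{ on }G.\]
\end{lemma}

\begin{proof}
All the numbers $\sigma_{k-1;i}(1,\dots,1,-1)$ are positive, because $2(k-1)<n-1$. Hence $\sigma_k(J+\theta\otimes\theta)>0$, and so $J+\theta\otimes\theta\in\Gamma_k$, for all unit vectors $e,\theta$. By compactness we can fix $\delta\leq1/2$ such that
\begin{equation}\label{J}
J+\theta\otimes\theta-3\delta I\in\Gamma_k,\quad\forall|e|=|\theta|=1.
\end{equation}

For $j\geq0$ and $r=2^{j+2}$, choose a smooth positive function $f_j$ on $\ol{B_r}$ with $f_j\geq1$ on $G\cap\ol{B_r}$ and $\int_{B_r}f_j\leq2\ve_0r^n$. Let $\psi_j$ be the smooth convex solution of $\det D^2\psi_j=f_j$ in $B_r$ vanishing on $\p B_r$ (see \cite{CNS85}). Then $\Delta\psi_j\geq n$ on $G\cap B_r$. By Alexandrov's estimate and convexity,
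\[4^{-j}|\psi_j|+2^{-j}|D\psi_j|\leq C\ve_0^{1/n}\quad\text{in }B_{r/2}.\]
Let $\{\eta_j\}_{j\geq0}$ be a partition of unity with $\eta_j$ supported in $\{2^{j-1}\leq\rho\leq2^{j+1}\}$ and $|D^i\eta_j|\leq C2^{-ij}$ for $i=1,2$. Set
\[\Psi:=8\sum_j2^{-(2+\delta)j}\eta_j\psi_j,\qquad S:=8\sum_j2^{-(2+\delta)j}\eta_jD^2\psi_j\geq0.\]
If $\ve_0$ is small, then $|\Psi|\leq\rho^{-\delta}$ and $D^2\Psi\geq S-\delta\rho^{-2-\delta}I$. At a point of $G$ we have $\tr S\geq n\rho^{-2-\delta}$, so $S\geq\rho^{-2-\delta}\theta\otimes\theta$ for some unit vector $\theta$. Moreover, with $e$ parallel to $x$,
\[-D^2\rho^{-\delta}=\delta\rho^{-2-\delta}\Big(I-(2+\delta)\frac{x\otimes x}{\rho^2}\Big)\geq\delta\rho^{-2-\delta}(J-\delta I).\]
By \eqref{J}, the function $\phi:=\rho^{-\delta}-\delta\Psi$ has the required properties.
\end{proof}

For $2k>n$ the barrier is built from the solution itself. The passage from Lemma \ref{lem.conc} to the following Jacobi inequality is standard, and we follow \cite{Wu26}.

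\begin{lemma}\label{lem.jac}
Let $2k>n$, let $v$ be a smooth solution, and let $\Lambda\geq\Lambda_0$. Then the positive, locally Lipschitz function
\[\psi:=\min\big\{1,\big(\Lambda/\lambda_1(D^2v)\big)^\gamma\big\}\]
satisfies $L_v\psi\leq0$ in the weak sense.
\end{lemma}

\begin{proof}
Let a smooth $\phi$ touch $\lambda_1(D^2v)$ from above at a point where $\lambda_1>\Lambda_0$. Assume that $D^2v$ is diagonal there, and let $m$ be the multiplicity of $\lambda_1$. By \cite[Lemma 5]{BCD17},
\[v_{abi}=\phi_i\delta_{ab}\quad(a,b\leq m),\qquad\phi_{ii}\geq v_{11ii}+2\sum_{a>m}\frac{v_{1ai}^2}{\lambda_1-\lambda_a}.\]
Put $\xi_i:=v_{ii1}$ and $f_i:=\p_if$. Differentiating the equation in $x_1$ gives $Df\cdot\xi=0$ and
\[\sum_if_iv_{11ii}\geq-D^2f(\xi,\xi)+2\sum_{i>m}\frac{f_i-f_1}{\lambda_1-\lambda_i}\phi_i^2.\]
Therefore
\[\sum_if_i\phi_{ii}\geq-D^2f(\xi,\xi)+2\sum_{i>m}\frac{f_i\xi_i^2}{\lambda_1-\lambda_i}+2\sum_{i>m}\frac{f_i\phi_i^2}{\lambda_1-\lambda_i}\geq\frac{1+\gamma}{\lambda_1}\sum_if_i\phi_i^2.\]
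The last step uses \eqref{gap}, together with Lemma \ref{lem.conc} if $m=1$. If $m>1$, it uses instead the concavity of $f$ and the fact that $\phi_i=0$ for $i\leq m$. Since $A[v]$ is a positive multiple of $\operatorname{diag}(f_i)$, we get $L_v\phi^{-\gamma}\leq0$ at the point. Thus $L_v\psi\leq0$ in the viscosity sense. For a linear operator with smooth coefficients this is equivalent to the weak sense \cite{Ish95}.
\end{proof}

\subsection{Capacity and decay estimates}

\begin{lemma}\label{lem.dens}
Let $2k\leq n$, let $v_0,v_1$ be smooth subsolutions in an open set $\Omega$, and put $A:=A[v_0,v_1]$. Let $\zeta\geq0$ be Lipschitz with compact support in $\Omega$, and put $\mathcal E:=\int|D\zeta|_A^2$. Then, for $t,r>0$,
\[|\{\zeta\geq t\}\cap B_r|\leq\ve_0r^n\quad\text{whenever}\quad t^2r^{n-2}\geq C(n)\,\mathcal E.\]
\end{lemma}

\begin{proof}
Let $r(t)$ be the least $r\geq0$ such that $|\{\zeta\geq t\}\cap B_s|\leq\ve_0s^n$ for all $s\geq r$. This function is nonincreasing and bounded, it vanishes for large $t$, and equality holds at $s=r(t)$. In particular $\Theta:=\sup_tt^2r(t)^{n-2}$ is finite.

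Suppose $r(2t)>0$. Apply Lemma \ref{lem.sparse}, dilated by the factor $r(t)$, to $G=\{\zeta\geq t\}$. In view of Lemma \ref{lem.A}, we get a smooth $\phi>0$ with
\[-\dv(AD\phi)=-A:D^2\phi\geq\frac{c\,\phi}{r(t)^2+|x|^2}\quad\text{on }G.\]
Multiply by $(\zeta-t)_+^2/\phi$, integrate by parts and use Cauchy's inequality. This gives
\[c\int\frac{(\zeta-t)_+^2}{r(t)^2+|x|^2}\leq\mathcal E.\]
Restricting the integral to $\{\zeta\geq2t\}\cap B_{r(2t)}$, we obtain $t^2r(2t)^n\leq C\mathcal E\,r(t)^2$. Multiplying by $t^{4/(n-2)}$ and taking the supremum yields $\Theta^{n/(n-2)}\leq C\mathcal E\,\Theta^{2/(n-2)}$. Hence $\Theta\leq C\mathcal E$, which is the claim.
\end{proof}

\begin{lemma}[Capacity estimate]\label{lem.cap}
Let $0\leq l<k\leq n$, and let $U$ be a smooth solution in $B_R$, $R>2$, with $\int_{B_2}\Delta U\leq K$. If $\zeta\geq0$ is Lipschitz with compact support in $B_R$ and $\zeta=1$ on $B_2$, then
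\[\mathcal E:=\int|D\zeta|^2_{A[U]}\geq c(n,K)>0.\]
\end{lemma}

\begin{proof}
For $2k\leq n$, apply Lemma \ref{lem.dens} with $v_0=v_1=U$ and $t=r=1$, and recall that $\ve_0<|B_1|$.

Let $2k>n$. Since $\lambda_1\leq\Delta U$, there is $\Lambda=\Lambda(n,K)\geq\Lambda_0$ such that the function $\psi$ of Lemma \ref{lem.jac} equals $1$ on at least half of $B_2$. Testing $L_U\psi\leq0$ with $\zeta^2/\psi$ gives
\[\int\zeta^2\psi^{-2}|D\psi|^2_{A[U]}\leq4\mathcal E.\]
On $\{\psi\geq1/2\}$ we have $\lambda_1\leq2^{1/\gamma}\Lambda$, so $A[U]\geq cI$ there by \eqref{ell}. Hence $\chi:=\zeta(2\psi-1)_+$ satisfies $\int|D\chi|^2\leq C\mathcal E$. As $\chi=1$ on half of $B_2$, Sobolev's inequality completes the proof.
\end{proof}

We now turn to decay, treating the two ranges of $k$ separately.

\begin{lemma}\label{lem.dec1}
Let $2k\leq n$, $R>4$ and $K\geq1$. Let $u_0,u_1\in C^0(\ol{B_R}\setminus B_1)$ be solutions which agree on $\p B_R$ and satisfy $|u_i|\leq K$ in $B_4\setminus B_1$. Then
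\[|u_1-u_0|\leq C(n)K^{(k+1)/2}|x|^{-\delta}\quad\text{in }B_R\setminus B_1.\]
\end{lemma}

\begin{proof}
By symmetry it suffices to bound $w:=u_1-u_0$ from above. By comparison, $|w|\leq2K$. Let $N:=C_1K^{(k+1)/2}$ with $C_1=C_1(n)$ large, and let $G:=\{w\geq N|x|^{-\delta}\}$. This is a compact subset of $B_R\setminus B_4$.

Fix a smooth $\eta$ with $0\leq\eta\leq1$, $\eta=0$ in $B_2$ and $\eta=1$ outside $B_3$. If first $s>0$ and then $\ve$ are small, the function $\zeta:=\eta(w^\ve-s)_+$ is supported in a compact subset of $B_R\setminus\ol{B_1}$ independent of $\ve$, and $\zeta\geq w/2$ on $G$. Put $A:=A[u_0^\ve,u_1^\ve]$ and test \eqref{div} with $\eta\zeta$. By Lemma \ref{lem.known}-(4) and Lemma \ref{lem.moll}, for small $\ve$,
\[\int|D\zeta|_A^2=\int(w^\ve-s)_+^2|D\eta|_A^2-\int\eta\zeta\big(P[u_1^\ve]-P[u_0^\ve]\big)\leq C(n)K^{k+1}.\]
For $r\geq1$ we have $\zeta\geq t:=Nr^{-\delta}/2$ on $G\cap B_r$, and $t^2r^{n-2}\geq N^2/4$. If $C_1$ is large, Lemma \ref{lem.dens} therefore gives $|G\cap B_r|\leq\ve_0r^n$.

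Let $\phi$ be the function of Lemma \ref{lem.sparse}. Since $4\phi\geq|x|^{-\delta}$ for $|x|\geq1$, the open set $\{w>4N\phi\}$ lies in $G$. In this set $u_1-4N\phi$ is a subsolution, and it equals $u_0$ on the boundary. By comparison the set is empty.
\end{proof}

\begin{lemma}\label{lem.dec2}
Let $2k>n$, $R>4$ and $\Lambda\geq\Lambda_0$. Let $v\in C^\infty(\ol{B_R}\setminus B_1)$ be a solution with $D^2v\leq\Lambda I$ on $\p B_1$. If $z\in C^2(\ol{B_R}\setminus B_1)$ satisfies $L_vz\geq0$, $z=1$ on $\p B_1$ and $z=0$ on $\p B_R$, then
\[z\leq C(n,\Lambda)|x|^{-\delta},\quad\text{with }\delta=\delta(n,k,l)>0.\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem.jac} and the maximum principle, $z\leq\psi\leq1$. Fix $t\in(0,1)$. On $\{z>t\}$ we then have $\lambda_1\leq\Lambda t^{-1/\gamma}$, so by \eqref{ell}
\[\kappa^{-1}I\leq A[v]\leq\kappa I\quad\text{on }\{z>t\},\qquad\kappa:=Ct^{-k/\gamma}.\]
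Extend $y:=(z-t)_+$ by zero outside $B_R$. In $\R^n\setminus\ol{B_1}$ it is a weak subsolution of the divergence form operator whose coefficient matrix is $A[v]$ on $\{z>t\}$ and $I$ elsewhere. Caccioppoli's inequality, with a cutoff vanishing near $\ol{B_1}$ and equal to $1$ outside $B_2$, and Sobolev's inequality give
\[\|y\|_{L^{2n/(n-2)}(\R^n\setminus B_2)}\leq C\kappa.\]
The constant in Moser's local boundedness estimate is polynomial in the ellipticity ratio. Thus, for $|x|\geq4$,
\[y(x)\leq C\kappa^{n/2}\Big(|x|^{-n}\int_{B_{|x|/2}(x)}y^2\Big)^{1/2}\leq C\kappa^{n/2+1}|x|^{-(n-2)/2}.\]
So $z(x)\leq t+Ct^{-N}|x|^{-1/2}$ with $N=N(n,k,l)$. Now take $t=|x|^{-\delta}$ with $\delta=1/(2N+2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

The equation is invariant under $u\mapsto r^{-2}u(r\,\cdot)$, so we may assume that $u$ is a solution in $\{|x|>1/2\}$. For $R\geq20$, let $U_R$ be the solution in $B_R$ with $U_R=u$ on $\p B_R$. In this subsection constants may depend on $u$, but never on $R$. The theorem rests on the following two lemmas.

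\begin{lemma}\label{lem.bdd}
$|U_R|\leq C$ in $B_4$, and $|u-U_R|\leq C$ in $B_R\setminus B_1$.
\end{lemma}

\begin{lemma}\label{lem.decay}
If $u\in C^2$ or $2k\leq n$, then $|u-U_R|\leq C|x|^{-\delta}$ in $B_R\setminus B_1$.
\end{lemma}

Indeed, by Lemma \ref{lem.bdd} and Lemma \ref{lem.known}-(3), a sequence $U_{R_j}$ with $R_j\to\infty$ converges locally uniformly to an entire solution $U$. The bounds of both lemmas pass to the limit. Two entire solutions whose difference tends to zero coincide, by comparison. This proves Theorem \ref{thm.main}, and it remains to prove the lemmas.

\begin{proof}[\textbf{Proof of Lemma \ref{lem.bdd}}]
Let $\ve\leq1/4$ be so small that $\int_{B_R\setminus B_1}P[u^\ve]\leq1$. Let $U\in C^\infty(\ol{B_R})$ be the solution with boundary values $u^\ve$. Since $U\to U_R$ uniformly as $\ve\to0$, it is enough to bound $U$ in $B_4$ independently of $R$ and $\ve$. The second assertion then follows by comparison.

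\medskip
\emph{Step 1.}\quad Extend $u^\ve$ from $\{|x|\geq1\}$ to a smooth function $\tilde u^\ve$ on $\R^n$. The extension need not be admissible. Take $\eta\in C_0^\infty(B_3)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_2$. By \eqref{div},
\[\int\eta\big(P[\tilde u^\ve]-P[\tilde u^{1/4}]\big)=\int_{B_3\setminus B_2}(u^\ve-u^{1/4})\,A[u^{1/4},u^\ve]:D^2\eta,\]
where $u^{1/4}$ is the mollification with parameter $1/4$. The right hand side is bounded by Lemma \ref{lem.known}-(4). Hence $a:=\int_{B_2}P[\tilde u^\ve]$ satisfies $|a|\leq C$.

Put $w:=\tilde u^\ve-U$ and $A:=A[U,\tilde u^\ve]$. Then $w=0$ on $\p B_R$ and $\dv(ADw)=P[\tilde u^\ve]$. In particular the flux of $ADw$ through $\p B_2$ equals $a$. Let $(t_1,t_2)$ be an interval disjoint from $w(\p B_2)$, and let $T$ be the truncation to $[t_1,t_2]$. The function $T(w)-T(0)$ vanishes on $\p B_R$, is constant on $\p B_2$, and is bounded by $t_2-t_1$. Using it as a test function in $B_R\setminus B_2$, we get
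\begin{equation}\label{energy}
\int_{\{t_1<w<t_2\}\setminus B_2}|Dw|_A^2\leq(|a|+1)(t_2-t_1)\leq C(t_2-t_1).
\end{equation}

\emph{Step 2.}\quad Let $\mu:=\max_{\ol{B_2}}U$. We claim that
\begin{equation}\label{osc}
|U-\mu|\leq C\quad\text{in }B_4.
\end{equation}
Let $C_0$ bound $|u^\ve|$ in $B_{12}\setminus B_1$, and put $t_2:=-\mu-C_0$. Then $w\geq t_2$ on $\p B_2$. For $t>0$, define $\phi:=\min\{(t_2-w)_+,t\}$ outside $B_2$ and $\phi:=0$ in $B_2$. By \eqref{mixed} and \eqref{ell}, $A\geq c(\Delta u^\ve)^{-1}I$ outside $B_1$. Poincar\'e's inequality, Cauchy's inequality and \eqref{energy} give
\[\int_{B_{12}}\phi\leq C\int_{B_{12}}|D\phi|\leq C\Big(\int_{B_{12}\setminus B_2}\Delta u^\ve\Big)^{1/2}t^{1/2}\leq Ct^{1/2}.\]
In $B_{12}$ we have $\phi=t$ wherever $U\geq\mu+2C_0+t$, so that set has measure at most $Ct^{-1/2}$. Hence $\int_{B_{12}}(U-\mu)_+^{1/4}\leq C$. As $U$ is subharmonic, the local maximum principle gives $U\leq\mu+C$ in $B_{10}$. The mean value inequality at a point of $\ol{B_2}$ where $U=\mu$ then yields $\int_{B_6}|U-\mu|\leq C$.

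Let $d(x):=5-|x|$, let $x$ maximize $d^n|U-\mu|$ over $\ol{B_5}$, and put $h:=|U(x)-\mu|$. Then $|U-\mu|\leq2^nh$ in $B_{d/2}(x)$. If $h\geq1$, Lemma \ref{lem.known}-(3) shows that $|U-\mu|\geq h/2$ in $B_{cd}(x)$. So in any case $d^nh\leq C$, which proves \eqref{osc}.

\medskip
\emph{Step 3.}\quad By \eqref{osc}, $\int_{B_2}\Delta U\leq C$, and $|w+\mu|\leq C_2$ on $\p B_2$ for some constant $C_2$. Suppose $|\mu|\geq2C_2$, so that $-w/\mu\geq1/2$ on $\p B_2$. Define
\[\zeta:=\min\{(-4w/\mu-1)_+,1\}\ \text{ in }B_R\setminus B_2,\qquad\zeta:=1\ \text{ in }B_2.\]
This function is Lipschitz with compact support in $B_R$. By Lemma \ref{lem.cap}, \eqref{mixed} and \eqref{energy},
\[c\leq\int|D\zeta|^2_{A[U]}\leq C\int_{B_R\setminus B_2}|D\zeta|_A^2\leq\frac C{|\mu|}.\]
Thus $|\mu|\leq C$, and \eqref{osc} finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem.decay}}]
For $2k\leq n$, combine Lemmas \ref{lem.bdd} and \ref{lem.dec1}. Now let $2k>n$ and let $u$ be smooth. By Lemma \ref{lem.bdd} there is $M>0$, independent of $R$, with $|u-U_R|\leq M$ on $\p B_1$.

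\medskip
\emph{Step 1.}\quad Let $z$ solve $L_uz=0$ in $B_R\setminus\ol{B_1}$, with $z=1$ on $\p B_1$ and $z=0$ on $\p B_R$. By \eqref{support}, $u+Mz$ is a supersolution. So Lemma \ref{lem.dec2} gives $U_R-u\leq Mz\leq C|x|^{-\delta}$.

For the other side, note that $u-M+M(|x|^2-1)/(R^2-1)$ is a smooth subsolution. By Lemma \ref{lem.known}-(2) there is a solution $v\in C^\infty(\ol{B_R}\setminus B_1)$ with $v=u-M$ on $\p B_1$ and $v=u$ on $\p B_R$. By comparison, $u-M\leq v\leq u$ and $v\leq U_R$. By \eqref{support}, $L_v(u-v)\geq0$. Hence Lemma \ref{lem.dec2} gives $u-U_R\leq u-v\leq C|x|^{-\delta}$, once we know that
\begin{equation}\label{bdry}
D^2v\leq CI\quad\text{on }\p B_1.
\end{equation}

\emph{Step 2.}\quad We prove \eqref{bdry} by the barrier method of \cite{CNS85}. Let $d:=|x|-1$. Comparing $v$ with the harmonic function in $B_2\setminus\ol{B_1}$ that equals $u-M$ on $\p B_1$ and $u$ on $\p B_2$, we get $0\leq v-u+M\leq Cd$ there. Lemma \ref{lem.known}-(3), applied in the balls $B_d(x)$, then gives $|Dv|\leq C$ for $d\leq1/2$.

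Fix $d_0\leq1/2$ so small that $L_u(d^2-2d_0d)>0$ on the collar $\{0\leq d\leq d_0\}$. For small fixed $\tau,\theta>0$, the function $\ul v:=u-M+\tau(d^2-2d_0d)$ satisfies $D^2\ul v-\theta I\in\K$ on the collar. By \eqref{support},
\[L_v(v-\ul v)\leq-\theta\tr A[v].\]
Moreover $v-\ul v=0$ for $d=0$, and $v-\ul v\geq\tau d_0^2$ for $d=d_0$. Let $T=x_i\p_j-x_j\p_i$. Rotation invariance gives $L_v(Tv)=0$. So $T(v-u)$ is bounded on the collar, vanishes on $\p B_1$, and satisfies $|L_vT(v-u)|\leq C\tr A[v]$. By the maximum principle,
\[|T(v-u)|\leq C(v-\ul v)\leq Cd.\]
This bounds the tangential-normal second derivatives of $v$ on $\p B_1$.

At a point $e\in\p B_1$, the tangential block of $D^2(v-u)$ is $\p_e(v-u)$ times the identity, and $0\leq\p_e(v-u)\leq C$. Fix $\theta'>0$ such that $D^2u(e)-\theta'I+e\otimes e\in\operatorname{int}\K$ for all $e\in\p B_1$. The bounds obtained so far give
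\[D^2v\geq D^2u-\theta'I+(v_{ee}-C)\,e\otimes e\quad\text{at }e.\]
Since $D^2v\in\p\K$, it follows that $v_{ee}\leq C+1$. This proves \eqref{bdry}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm.dir} and Corollary \ref{cor}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm.dir}}]
Uniqueness follows by comparison. For existence we use the gluing scheme of \cite{CL03,LL18}, with a new subsolution at infinity. After scaling we may assume $\ol D\subset B_1$.

\medskip
\emph{Step 1.}\quad Let $M\geq2$ and $R>4$. Since $2k\leq n$, the function $U-M+M\log|x|/\log R$ is a subsolution in $B_R\setminus\ol{B_1}$. Let $v_R$ be the solution with the same boundary values. Then $U-M\leq v_R\leq U$, and by Lemma \ref{lem.dec1}
\begin{equation}\label{vR}
0\leq U-v_R\leq C_3M^{k}|x|^{-\delta},
\end{equation}
with $C_3\geq1$ independent of $M$ and $R$. By comparison, $|v_R-v_{R'}|\leq C_3M^kR^{-\delta}$ in $B_R\setminus B_1$ for $R'>R$. So $v_R$ converges to a solution $v\geq U-M$ in $\R^n\setminus\ol{B_1}$, which still satisfies \eqref{vR}. Extended by $U-M$ in $B_1$, it is a continuous subsolution in $\R^n$.

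For $|x|=r_1:=(2C_3M^k)^{1/\delta}$ we have $v\geq U-M/2$. Comparison in $B_{r_1}\setminus\ol{B_1}$ gives $v\geq U-M+M\log|x|/(2\log r_1)$. Since $\log r_1=O(\log M)$,
\begin{equation}\label{steep}
\min_{\p B_2}(v-U+M)\to+\infty\quad(M\to+\infty).
\end{equation}

\emph{Step 2.}\quad As in \cite{CL03,LL18}, for each $\xi\in\p D$ there is a quadratic solution $Q_\xi$ with $Q_\xi\leq\varphi$ on $\p D$ and $Q_\xi(\xi)=\varphi(\xi)$, whose coefficients are bounded uniformly in $\xi$. Then $Q:=\sup_\xi Q_\xi$ is a continuous subsolution in $\R^n$ which equals $\varphi$ on $\p D$.

Let $C_4:=\max_{\ol{B_2}}|U-Q|$. Given $c\geq C_4+2$, take $M:=c+C_4$. Then $v+c\leq Q$ in $B_1$. By \eqref{steep}, $v+c>Q$ on $\p B_2$ as soon as $c\geq\tilde c$, with $\tilde c$ large. So
\[\ul u:=\max\{v+c,Q\}\ \text{ in }B_2,\qquad\ul u:=v+c\ \text{ outside }B_2\]
is a subsolution with $\ul u=\varphi$ on $\p D$ and $\ul u\leq U+c$. The solutions $u_R$ in $B_R\setminus\ol D$ with boundary values $\ul u$ satisfy $\ul u\leq u_R\leq U+c$. As in Step 1, \eqref{vR} shows that they converge, uniformly on bounded sets, to the desired solution.
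\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
The entire solution $U$ of Theorem \ref{thm.main}-(1) inherits the condition from $u$, so it is quadratic. The functions $R^{-2}(u-U)(Rx)$ tend to zero uniformly on $B_4\setminus B_1$. Near $D^2U$ the equation is smooth, concave and uniformly elliptic. By Savin's small perturbation theorem \cite{Sav07}, $u$ is smooth for large $|x|$ and $D^2u\to D^2U$ at infinity. Finally, by \cite{LLY20}, a smooth exterior solution with bounded Hessian of a concave uniformly elliptic equation satisfies \eqref{quad} when $n\geq3$.
\end{proof}

\end{document}
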